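# Growth Law and Largest Clusters in One-Dimensional Field-Driven Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze one-dimensional cluster–cluster aggregation in which a cluster of size $s$ has diffusion constant $D(s)\sim s^\gamma$ and drift $v(s)\sim s^\delta$. Scaling arguments predict the dynamic exponent $z=\max\{1/(2-\gamma),1/(1-\delta)\}$. For $\gamma<2$ we prove this law, without logarithmic corrections, when $0<\delta<1$ and when $\delta<\min(0,\gamma-1)$. If $\delta>0$ and the field dominates, the size distribution ends sharply at an explicit size $s^*(t)$. The mass in clusters smaller than $xs^*$ is then at most $C\exp(-cx^{\delta-1})$ at late times, which excludes the algebraic tail of mean-field theory. The wedge $\gamma-1\le\delta<0$ remains open.

## I. Introduction

Colloidal aggregates first grow by diffusion, but once they are heavy enough to settle, differences in their velocities also bring them together [1,2]. Hellén, Simula and Alava [3] introduced a one-dimensional model of this competition. From scaling arguments and simulations they proposed that the faster mechanism sets the growth exponent. Their driven simulations did not reach the asymptotic regime for $\delta>0.3$, and they showed fewer small clusters than mean-field theory predicts.

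More is known without the field. The exponent $1/(2-\gamma)$ goes back to Refs. [4,5], and the small-size tail was analyzed through cluster persistence in Ref. [6]. Berger, Procaccia and Sharon [7] proved the diffusive growth law, with an arbitrarily small loss in the exponent of the lower bound when $0<\gamma<2$. Fully occupied lattices and higher dimensions are treated in Ref. [8]. Size-dependent settling has been studied through kinetic equations [9,10]. We know of no proof of a growth law for the particle system with size-dependent drift.

Here we give such a proof. It covers the entire non-gelling region in which the drift increases with size, including the crossover line. We also find the exact upper edge of the size distribution and prove that small clusters are depleted faster than any power. The main tool is a Ramsey theorem of Alon and Feldheim [11], which we use to show that the system cannot lock into an array of equal clusters.

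Section II defines the model. Section III recalls the scaling predictions and states the results, which are proved in Section IV. Section V discusses the phase diagram and what is left open.

## II. Model

Each site of $\mathbb Z$ is initially occupied with probability $\phi\in(0,1)$, independently. A cluster is a maximal run of occupied sites. In continuous time, a cluster of size $s$ steps right at rate $v(s)+D(s)$ and left at rate $D(s)$, where

$$v(s)=C_vs^\delta,\qquad D(s)=C_Ds^\gamma,\qquad C_v>0,\quad C_D\ge0 .$$

Clusters merge on contact. We assume $\gamma<2$ and $\delta<1$, and set $\gamma=-\infty$ if $C_D=0$. The mobility $\Omega=v+2D$ is of order $s^g$, with $g=\max(\gamma,\delta)$.

Number the vacancies, and let site $x$ of a new lattice hold the particles between vacancies $x$ and $x+1$. On this lattice, which we use throughout, clusters are points that jump by $\pm1$ and merge when they meet. Particles never pass each other. The initial occupation numbers are independent and geometric, with mean $\rho=\phi/(1-\phi)$.

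Each site carries two independent unit Poisson processes of marks $(t,w)\in(0,\infty)^2$. The cluster on the site jumps right at a mark of the first kind if $w\le v+D$, and left at a mark of the second kind if $w\le D$. The initial occupation and the marks of a site are its *data*. To keep the rates bounded, we truncate $s^\gamma$ and $s^\delta$ at a value $\Lambda$. All estimates are uniform once $\Lambda$ is large compared with $t$, so we let $\Lambda\to\infty$ first, along any subsequence.

Let $s(t)$ be the size of the cluster containing a tagged particle. Its law is the mass-weighted size distribution. The number and weight averages of the cluster size are $S_1=1/E[1/s(t)]$ and $S_2=E[s(t)]$.

## III. Scaling Analysis

A cluster doubles after travelling a distance comparable to its size. This takes a time $s^{2-g}$ by diffusion and $s^{1-\delta}$ by drift, unless $\delta=0$, when the drift causes no relative motion. One therefore expects [3]

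$$z=\max\Big\{\frac1{2-\gamma},\frac1{1-\delta}\Big\}\quad(\delta\ne0),\qquad z=\frac1{2-g}\quad(\delta=0).\tag{1}$$

**Theorem 1.** *Suppose that $\delta\ge0$ or $\delta<\gamma-1$. Then*

$$\lim_{K\to\infty}\ \liminf_{t\to\infty}\ P\big(t^z/K\le s(t)\le Kt^z\big)=1 .$$

The mean-field kernel of the driven case is $|i^\delta-j^\delta|$. For $\delta>0$ it belongs to class II of van Dongen and Ernst [12], whose scaling functions are algebraic at small argument. The simulations of Ref. [3] pointed instead to class III, where the decay is faster than any power.

To describe this regime, consider a cluster sweeping through particles at rest. It obeys $\dot s=\rho v(s)$ and so has size

$$s^*(t)=[(1-\delta)\rho C_v\,t]^{1/(1-\delta)}.\tag{2}$$

Put $F(x,t)=P(s(t)\le xs^*(t))$. We write $O(t^{-\infty})$ for a quantity that decays faster than every power of $t$.

**Theorem 2.** *Suppose that $\max(0,\gamma-1)<\delta<1$.*

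*(a) For $x>1$, $F(x,t)=1-O(t^{-\infty})$.*

*(b) For $0<x<1$, $\ 0<\liminf_t F(x,t)\le\limsup_t F(x,t)<1$.*

*(c) There are $c,C>0$ such that, uniformly in $x>0$,*

$$F(x,t)\le C\exp\big(-c\,x^{-(1-\delta)}\big)+O(t^{-\infty}).$$

*(d) Both $S_1(t)$ and $S_2(t)$ lie between two positive multiples of $t^{1/(1-\delta)}$ at all large times.*

The difficult part is the lower bound on growth. Equal clusters drift in parallel, so a nearly monodisperse system coarsens far more slowly than Eq. (1) suggests. The noise in the jumps is too weak to break up such a state in time.

We proceed as follows. A large cluster that enters a region of much smaller ones grows at the rate (2). If such slow regions are common, the probability of finding a large cluster increases from one scale to the next. If they are not common, large clusters are already abundant. The Ramsey theorem then supplies slow regions with a small probability that does not depend on the scale.

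## IV. Proofs

Constants $c$ and $C$ may change from line to line.

### A. Diffusion-dominated growth

Let $\delta=0$ or $\delta\le\gamma-1$, so that $z=1/(2-g)$. If $\delta\neq0$, put $\tilde v=v$ and $\alpha=\gamma-1-\delta$. If $\delta=0$, put $\tilde v=0$ and $\alpha=0$. In both cases $\tilde v(s)\le Cs^{g-1-\alpha}$.

As in Ref. [7], we follow the distance between two particles. Label the particles in order, give the tagged one the label 0, and put $G_n=X_0-X_{-n}$, where $X_i$ is the position of particle $i$. The gaps are stationary in the label. Their mean is always $1/\rho$, since all particles have the same mean displacement. At each time the maximal ergodic inequality gives

$$P\big(\sup_nG_n/n>B\big)\le1/(\rho B).\tag{3}$$

Let $x$ and $y$ denote powers of two, and say that the tagged particle is in class $y$ when $y\le s(t)<2y$. Particle $-2y$ is then in another cluster, with rates $v'$ and $D'$. The generator $\mathcal L$ acts on $\Phi=\exp(-\theta G_{2y})$ as

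$$\frac{\mathcal L\Phi}{\Phi}=(D+D')(2\cosh\theta-2)+v(e^{-\theta}-1)+v'(e^\theta-1)\ge cy^g\theta^2-\tilde v\theta .$$

Take $\theta=\lambda/y$ with $\lambda\ge C_1y^{-\alpha}$ and $C_1$ large. The right side is then at least $c\lambda^2y^{g-2}$. Since $0\le\Phi\le1$, Dynkin's formula between entering and leaving the class gives

$$E\int_0^\infty \mathbf 1\{\text{class }y,\ G_{2y}\le2By\}\,dt\le C\lambda^{-2}e^{2\lambda B}y^{2-g}.\tag{4}$$

*Lower bound.* Set $\lambda=C_1$, sum Eq. (4) over $y<x$, and use Eq. (3). As $s(t)$ is nondecreasing,

$$P(s(t)<x)\le\frac1{\rho B}+C_B\frac{x^{2-g}}t .$$

Choosing $B$ large and then $x/t^z$ small proves the lower bound.

*Upper bound.* Let $t=\epsilon x^{2-g}$. Let $\Delta$ be the displacement of a particle, with $C_vt$ subtracted if $\delta=0$. In a cluster of size $s\ge x$, the particles with $|\Delta|<s/(8\rho)$ started in an interval of length $s/(4\rho)$. If they are the majority, they form a run of at least $x/2$ consecutive particles with initial density above $2\rho$. By the strong law, the tagged particle is unlikely to lie in such a run when $x$ is large. Stationarity therefore gives

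$$P(s(t)\ge x)\le2P\big(s(t)\ge x,\ |\Delta|\ge s(t)/(8\rho)\big)+o(1),\qquad x\to\infty .$$

Let $\Delta_y$ be the displacement accumulated in class $y$. If $s(t)\geq x$, then

$$\frac{|\Delta|}{s(t)}\le\frac1x\Big|\sum_{y<x}\Delta_y\Big|+\sum_{y\ge x}\frac{|\Delta_y|}y .$$

By Markov's inequality it suffices to make the right side small in mean, outside an event of small probability. If $\Delta_y$ is stopped after a time $ky^{2-g}$ in the class, its drift and variance give

$$E|\Delta_y|\le Cy(k+\sqrt k).\tag{5}$$

The classes $y\ge x$ thus contribute $O(\sqrt\epsilon)$. If $\delta\ge0$, the classes $y<x$ together also contribute $O(\sqrt\epsilon)$, since there $\Omega\le Cx^g$ and $\tilde v\le Cx^{g-1}$.

Now let $\delta<0$ and $\alpha>0$. Put

$$\beta=\tfrac12\min(1,2-g),\quad K_y=K(x/y)^\beta,\quad T_y=K_yy^{2-g},\quad t_y=\sum_{y'\le y}T_{y'}\le CT_y .$$

Suppose that $s(t_y)<2y$ for some $y<x$. For the smallest such $y$, the particle is in class $y$ throughout $[t_y-T_y,t_y]$. By Eqs. (3) and (4), this has probability at most

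$$1/(\rho B)+C\lambda^{-2}e^{2\lambda B}/K_y .$$

The choice $\lambda=1/B=\max(K_y^{-1/3},C_1y^{-\alpha})$ bounds it by $C(K_y^{-1/3}+y^{-\alpha})$. Taking instead $\lambda=C_1$ and $B$ large shows that it vanishes as $x\to\infty$ for each fixed $y$. The sum over $y$ is therefore at most $CK^{-1/3}$ in this limit.

Outside this event, the time spent in class $y$ is at most $\min(t,CT_y)$. By Eq. (5), the classes $y<x$ contribute at most

$$C\sum_{j\ge1}2^{-j}(k_j+\sqrt{k_j}),\qquad k_j=\min\big(\epsilon2^{(2-g)j},CK2^{\beta j}\big),$$

which vanishes as $\epsilon\to0$. Letting $x\to\infty$, $\epsilon\to0$ and $K\to\infty$, in this order, completes the diffusive cases of Theorem 1.

### B. Trajectories and range of influence

From now on $\max(0,\gamma-1)<\delta<1$ and $z=1/(1-\delta)$. Put $\kappa=\frac12\min(\delta,1+\delta-g)>0$ and $\nu=(1-\delta)\kappa/4$.

Define $t_\ell$ by $s^*(t_\ell)=\ell$. *At scale $\ell$* we measure sizes in units of $\ell$, positions in units of $\ell/\rho$, and time in units of $t_\ell$. The density is then one, and a cluster of size $\sigma$ has drift

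$$u(\sigma)=z\sigma^\delta .$$

We write $o(1)$ for a quantity bounded by $C\ell^{-\nu}$. An event is *negligible* if its probability is $O(\ell^{-\infty})$.

Besides the model itself, called $\eta$, we use a slowed system $\zeta$. It has the same data, but its drift is $u(\min(\sigma,b))$ for a parameter $b\in(0,1)$. Given two such systems with the same marks in an interval, a *chain* is a lattice path in that interval each of whose jumps is made together with a cluster of one of the systems.

**Lemma 1.** *Fix $W$. Outside a negligible event, the following hold in $[-W,W]$ up to time 1, for both $\eta$ and $\zeta$.*

*(i) Every interval $J$ initially holds mass $|J|+o(1)$.*

*(ii) Every cluster has size at most $1+o(1)$.*

*(iii) The displacement of every particle in every time interval is the integral of its drift, up to $o(1)$.*

*(iv) A chain moves left by at most $o(1)$ in any time interval. If all its jumps during $[t,t']$ are made with clusters of drift at most $V$, it moves right by at most $V(t'-t)+o(1)$.*

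*If the origin is conditioned to hold $k\le\ell$ particles, the same is true with $2^z$ in place of 1 in (ii), and with (i) restricted to intervals avoiding the origin.*

*Proof.* We use the original units and put $\epsilon=\kappa/8$. The right and left jumps of a particle are unit Poisson processes run on the clocks $\int(v+D)\,dt$ and $\int D\,dt$. Chernoff bounds and a union bound give the following outside a negligible event, for all $m=2^j\ell$ with $j\ge0$. Every interval $J\subset[-m^2,m^2]$ initially holds $\rho|J|$ particles, up to an error $m^\epsilon(1+|J|^{1/2})$. Every particle starting there satisfies

$$\Big|X(t')-X(t)-\int_t^{t'}v\Big|\le m^\epsilon\Big[1+\Big(\int_t^{t'}\Omega\Big)^{1/2}\Big]\tag{6}$$

as long as $\int_0^{t'}\Omega\le m^2$. In particular (i) holds.

Take a cluster of size $s\ge\ell$ at time $t_\ell$ that contains a particle starting in the window, and choose $m\in[s,2s)$. For its particles $\int\Omega\le Ct_\ell m^g\le Cm^{2-2\kappa}$, so the error in Eq. (6) is $O(m^{1-\kappa/4})$.

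Let $M(t)$ be the size of its largest ancestor at time $t$. The particles of that ancestor started in an interval of length at most $\int_0^tv(M)+O(m^{1-\kappa/4})$. Hence

$$M(t)\le k+Cm^{1-\kappa/4}+\rho\int_0^tv(M)\,dt',$$

with $k=0$ in the unconditioned case. Comparison with the corresponding differential equation gives

$$s^{1-\delta}\le(k+Cs^{1-\kappa/4})^{1-\delta}+\ell^{1-\delta}.$$

This proves (ii), and then (iii), for particles starting in any fixed window. Their displacements are $O(\ell)$. Since order is preserved, all particles visiting $[-W,W]$ started in a fixed larger window.

For (iv), call a cluster light if its size is below $s_0=\ell^{\delta/4}$, and divide the others into dyadic size classes. Find the first jump of the chain made with a cluster $\mathcal C$ that is not light. Then find the last jump made with a cluster that contains $\mathcal C$ and belongs to the same system and class. Over this stretch the chain has the same displacement as a particle of $\mathcal C$, whose drift is at most its value at the last jump. Repeat with the rest of the chain.

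The clusters selected from one system and one class $y$ are disjoint. Class $y$ therefore supplies $n_y\le C\ell/y$ stretches, and $n_yy^gt_\ell\le C\ell^{2-2\kappa}$ because $y\le C\ell$. By Eq. (6) and the Cauchy–Schwarz inequality, the total error on these stretches is at most

$$C\ell^\epsilon\sum_y\big[n_y+(n_yy^gt_\ell)^{1/2}\big]=O(\ell^{1-\kappa/4}).$$

The $O(\ell/s_0)$ remaining stretches use only marks with $w\le r:=Cs_0^g\le C\ell^{\delta/2}$. On them the chain cannot overtake a path that takes every such right mark at its current site. That path is a Poisson process of rate $r$. A union bound over starting sites, and over starting times that are multiples of $1/r$, shows that it advances at most $2rT+\ell^\epsilon$ in any time $T\le t_\ell$. The same holds to the left. These stretches contribute $O(rt_\ell+\ell^{1+\epsilon}/s_0)=O(\ell^{1-\kappa/4})$. ∎

Chains control the spread of influence by the usual disagreement argument. Suppose that two systems have the same data in an interval $I$. Call a site *good* when it holds the same particles in both, and *bad* otherwise. Suppose also that the systems apply the same jump rule on the good sites of $I$. A site of $I$ can then turn bad only by receiving a cluster from a bad site or from outside $I$. Hence every bad site is reached by a chain from an end of $I$.

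Call an event *local to $I$* if it differs negligibly from an event determined by the data in $I$. This holds if resampling the data outside $I$ changes the event with negligible probability, as one sees by rounding its conditional probability to 0 or 1. Lemma 1 now has two consequences.

First, the trajectories and cluster sizes up to time 1 of the particles starting in $J$ are local to the neighborhood of $J$ of radius $W_0=u(2)+2$. Second, the event

$$\mathcal Z_b=\{\text{no cluster of }\zeta\text{ larger than }b\text{ visits }[0,2]\text{ up to time }1\}$$

is local to $[-2u(b),3]$.

### C. Slow regions

We use the following result of Alon and Feldheim [11, Theorem 2]; see also Ref. [13]. *For all $r$ and $n$ there is $p>0$ such that, for every i.i.d. sequence $U_i$ and every measurable $f$ with values in $\{0,1\}$, the variables $Y_i=f(U_i,\dots,U_{i+r-1})$ satisfy $P(Y_1=\dots=Y_n)\ge p$.* The bound does not depend on $f$, and so below it does not depend on $\ell$.

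**Lemma 2.** *Fix $b$ and $W$. With probability bounded away from zero as $\ell\to\infty$, no cluster of $\zeta$ larger than $b$ visits $[-W,W]$ up to time 1.*

*Proof.* Cut the line into blocks of length $b/4$, rounded to a whole number of sites. Let $Y_i=1$ if all particles of $\zeta$ starting in blocks $i$ and $i+1$ are in one cluster at time 1, and $Y_i=0$ otherwise. By locality, $Y_i$ agrees outside a negligible event with a function of the data in a fixed number of neighboring blocks. The function is the same for all $i$.

Choose a run of blocks covering $[-W-u(b)-1,W+1]$. With probability at least $p-o(1)$, the $Y_i$ are constant along it. They cannot all equal 1, since all displacements lie between $-o(1)$ and $u(b)+o(1)$. So they all vanish. A cluster visiting $[-W,W]$ then has particles from at most three blocks, and its size is at most $3b/4+o(1)$. ∎

### D. Sweeping a slow region

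A large cluster entering a slow region might set off a wave of medium-sized clusters ahead of itself. We show that a single cluster collects the mass instead.

**Lemma 3.** *For every $\epsilon>0$ there is $\epsilon'>0$ with the following property. Let $\sigma,d,t_0>0$ satisfy $t_0+d/u(\sigma)\le\epsilon'$, and let $b$ be small enough, depending on $\epsilon$ and $\sigma$. Suppose that $\mathcal Z_b$ holds, and that some particle of $\eta$ starting in $[-d,0)$, the seed, is in a cluster of size at least $\sigma$ at time $t_0$. Then, outside a negligible event, all particles of $\eta$ starting in $[\epsilon,1-\epsilon]$ are in one cluster at time 1.*

*Proof.* Take $h$ small and put $V=2u(4h)$, requiring $4V\le\min(u(\sigma),1)$. Then take $b\le h$ with $u(b)\le h/2$. Compare $\eta$ and $\zeta$ on $[0,2]$. By $\mathcal Z_b$, a cluster on a good site has size at most $b$, so the two jump rules agree there. Its particles have moved by less than $h$.

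We define a guide $\Gamma(t)$ and call $(\Gamma,\Gamma+h]$ the strip. Initially $\Gamma(t)=2Vt$. Let $\tau$ be the first time at which the strip contains a cluster of $\eta$ with drift greater than $V$, and let $H$ be the rightmost such cluster. From then on $\Gamma$ follows $H$ through all its mergers.

We stop at time 1, or when $\Gamma$ reaches 1, or when at some time $t\ge\tau$ the strip contains a cluster of $\eta$ larger than $4h$. Until then, clusters of either system in the strip have at most half the drift of the guide.

*Step 1: the sites in $(\Gamma+h/2,3/2]$ are good.* By Lemma 1(iv), a chain from the right end cannot reach $3/2$. A chain from the left end would have to cross half the strip. But Lemma 1(iv), applied separately before and after $\tau$, shows that it gains only $o(1)$ on the guide while it is in the strip.

*Step 2: $\tau\le3\epsilon'$.* After $t_0$ the seed has drift at least $u(\sigma)\ge4V$. It is therefore ahead of the line $2Vt$ by time $2t_0+3d/u(\sigma)\le3\epsilon'$. It cannot reach the good sites beyond the strip, where all particles have moved by less than $h$. So it enters the strip, unless $\tau$ has already occurred.

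*Step 3: for $t\ge\tau$, every particle of $\eta$ in the strip has moved by at most $2h+o(1)$.* Let $t'$ be the first time at which its lead over the guide was at most $h$. Either $t'=0$, or the particle was on a good site just before $t'$. In both cases it had moved by less than $h$ up to $t'$.

Drifts never decrease. If $t=\tau$, its drift so far has been at most $V$, against $2V$ for the guide. If $t>\tau$, it has been at most $V/2$, against at least $V$. The particle is still ahead of the guide, so it has moved by at most $h+o(1)$ since $t'$.

By Lemma 1(i), a cluster in the strip thus has size at most $2h+o(1)$. The third stopping rule never applies.

*Step 4: growth of $H$.* By Steps 1 and 3, all particles ahead of $H$ at time $t$ started to the right of $\Gamma(t)-3h$. Particles starting to the right of $\Gamma(\tau)+h$ were ahead of $H$ at time $\tau$ and cannot be behind it later. Hence $H$ contains all particles starting in $(\Gamma(\tau)+h,\Gamma(t)-3h]$.

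Let $y(t)$ be the integral of the drift of $H$ from $\tau$ to $t$. Then $\Gamma(t)-\Gamma(\tau)=y+o(1)$, and $H$ has size at least $y-5h$. Since $\dot y\ge V$, $y$ reaches $6h$ within a time $O(h^{1-\delta})$. Afterwards $\dot y\ge u(y-5h)$, so $(y-5h)^{1-\delta}$ grows at rate at least one. Thus

$$y(t)\ge\big(t-\tau-O(h^{1-\delta})\big)_+^{\,z}.$$

For small $\epsilon'$ and $h$, we have $\Gamma(\tau)+h<\epsilon$, and the guide passes $1-\epsilon+3h$ by time 1. ∎

### E. Recursion over scales

At scale $\ell$, define three probabilities:

- $a_c(\ell)$, that some particle starting in $[0,1]$ is in a cluster of size at least $c$ at time 1;
- $w_\epsilon(\ell)$, that all particles starting in $[\epsilon,1-\epsilon]$ are in one cluster at time 1;
- $q_b(\ell)=P(\mathcal Z_b)$.

Write $a=a_{1/2}$, so that $a\ge w_{1/8}-O(\ell^{-\infty})$.

**Lemma 4.** *There is $c_*>0$ such that $\liminf_{\ell\to\infty}a_{c_*}(\ell)>0$. Moreover, $\liminf_{\ell\to\infty}w_\epsilon(\ell)>0$ for every $\epsilon>0$.*

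*Proof.* Fix $\epsilon$, $c$ and $n$. At scale $\ell$, place $n$ unit windows whose $W_0$-neighborhoods are disjoint and lie in $[-n(2W_0+1)-1,-1]$. Viewed at scale $A\ell$, a particle counted by $a_c$ in one of these windows is a seed with

$$\sigma=c/A,\qquad t_0=A^{\delta-1},\qquad d=O(1/A).$$

Hence $t_0+d/u(\sigma)=O(A^{\delta-1})$, and Lemma 3 applies if $A$ is large and $b$ is small. We also require $2u(b)\le1/A$. The $n$ seed events and $\mathcal Z_b$ are then local to disjoint intervals, and

$$w_\epsilon(A\ell)\ge q_b(A\ell)\big[1-(1-a_c(\ell))^n\big]-O(\ell^{-\infty}).\tag{7}$$

Next suppose that no cluster of $\eta$ larger than $b$ visits $[-1,3]$. Chains between $\eta$ and $\zeta$ in that interval then have drift at most $u(b)\le1/2$. They do not reach $[0,2]$ from its ends, so $\mathcal Z_b$ holds. All particles visiting $[-1,3]$ start in a bounded window, and therefore

$$1-q_b(\ell)\le Ca_b(\ell)+O(\ell^{-\infty}).\tag{8}$$

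Fix $A$ and $b$ from Eq. (7) with $\epsilon=1/8$, $c=1/2$ and $n=8$. Since $1-(1-a)^8\ge4\min(a,1/7)$,

$$a(A\ell)\ge4q_b(A\ell)\min\{a(\ell),1/7\}-O(\ell^{-\infty}).\tag{9}$$

Apply Eq. (7) again with $\epsilon=1/8$, $c=b$ and $n=1$, obtaining constants $A'$ and $b'$. Lemma 2 bounds $q_{b'}$ from below. With Eq. (8) this gives a constant $p>0$ such that

$$a(A'\ell)\ge p\,[1-q_b(\ell)]-O(\ell^{-\infty}).\tag{10}$$

Use Eq. (9) if $q_b(A\ell)\ge1/2$, and Eq. (10) at scale $A\ell$ otherwise. With $p_0=\min(1/7,p/4)$, one of the two scales $\ell^+\in\{A\ell,AA'\ell\}$ satisfies

$$a(\ell^+)\ge2\min\{a(\ell),p_0\}-O(\ell^{-\infty}).\tag{11}$$

To start this recursion, we claim that $a(\ell)\ge\ell^{-2}$ for arbitrarily large $\ell$. Suppose not. Then Eq. (10) gives $1-q_b(\ell)\le C\ell^{-2}$ for all large $\ell$. Condition the origin to hold $k$ particles and put $\ell_j=A^jk$. The unit window at scale $\ell_0$ contains a cluster of size at least $1/2$.

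Given the unit window at scale $\ell_j$, translate the next one so that it begins one unit of that scale beyond its right end. The corresponding translate of $\mathcal Z_b$ at scale $\ell_{j+1}$ is local to an interval avoiding the origin. It thus fails with conditional probability at most $C\ell_{j+1}^{-2}$. Lemma 3 remains valid under the conditioning, since it uses Lemma 1(i) only to the right of $-3h$, and $3h<1/(2A)$. A seed in one window therefore produces a seed in the next.

For large $k$, the failure probabilities sum to less than $1/2$. Removing the conditioning gives $a(\ell_j)\ge\frac12(1-\phi)\phi^k$ for all $j$. This contradiction proves the claim.

Now iterate Eq. (11) from a large scale with $a(\ell)\ge\ell^{-2}$. The quantity $\min(a,p_0)$ grows by a factor of at least $3/2$ per step until it reaches $p_0$, and then stays there. Consecutive scales have ratio at most $AA'$, and clusters never shrink. Hence

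$$a_{c_*}(\ell)\ge p_0\quad\text{for all large }\ell,\qquad c_*=1/(2AA').\tag{12}$$

Finally, Eq. (7) with $c=c_*$ and Lemma 2 give the statement about $w_\epsilon$. ∎

### F. The size distribution

We now prove Theorem 2, working at scale $\ell=s^*(t)$. By translation invariance, $F(x,t)$ is the expected mass starting in any fixed interval and ending in clusters of size at most $x$, divided by the length of the interval.

Part (a) follows from Lemma 1(ii).

For (b), the event defining $w_\epsilon$ puts all particles from $[\epsilon,1-\epsilon]$ in a cluster of size at least $1-2\epsilon-o(1)$. Lemma 4 thus gives $\limsup F(x,t)<1$ for $x<1$. For the other inequality, use Lemma 2 with $b=x$ and $W=W_0+1$. On that event, chains from the ends of $[-W,W]$ do not reach the particles starting in $[0,1]$. Their clusters have size at most $x$ in $\eta$ as well.

For (c), let $\ell^{-\nu/2}\le x\le x_0$ with $x_0$ small. Put $\sigma=6^{1/\delta}x$ and $\ell'=\sigma\ell/c_*$, so that $t_{\ell'}\le t_\ell/2$. The interval $[-u(x),0]$ contains $n\ge cx^{\delta-1}$ unit windows of scale $\ell'$ with disjoint $W_0$-neighborhoods. By Eq. (12) and locality, one of them supplies a particle in a cluster of size at least $\sigma$ by time $1/2$, except with probability $(1-p_0)^n+O(\ell^{-\infty})$.

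That particle has drift at least $6u(x)$ afterwards, so at time 1 it is beyond $2u(x)-o(1)$. Since order is preserved, every particle starting in $[0,u(x)/2]$ has moved by at least $\frac32u(x)-o(1)$. Its cluster must be larger than $x$. Hence

$$F(x,t)\le2(1-p_0)^n+O(\ell^{-\infty}).$$

At $x=\ell^{-\nu/2}$ this is $O(\ell^{-\infty})$, so monotonicity covers smaller $x$. Enlarging $C$ covers $x>x_0$.

For (d), part (c) gives

$$\frac{\ell}{S_1}=\int_{1/\ell}^\infty F(x,t)\,x^{-2}\,dx\le C .$$

Lemma 1(ii) at scales $m\ge\ell$ gives $P(s(t)>2m)=O(m^{-\infty})$, so $S_2\le C\ell$. Since $S_1\le S_2$, part (d) follows.

Parts (a) and (c) also give the remaining case of Theorem 1. ∎

## V. Discussion

For $\gamma<2$ and $\delta<1$, the phase diagram now stands as follows.

| Region | Exponent $z$ | Status |
|---|---|---|
| $\delta>\max(0,\gamma-1)$ | $1/(1-\delta)$ | proved, with sharp edge $s^*(t)$ and class III |
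| $0<\delta\le\gamma-1$, or $\delta<\min(0,\gamma-1)$ | $1/(2-\gamma)$ | proved |
| $\delta=0$ | $1/(2-\max(\gamma,0))$ | proved |
| $\delta=\gamma-1<0$ | $1/(2-\gamma)$ | only the lower bound on growth proved |
| $\gamma-1<\delta<0$ | $1/(1-\delta)$ predicted | open |

In the first region, every limit of the rescaled mass distribution has a support that begins at 0 and ends exactly at 1. The largest clusters that carry a positive fraction of the mass thus grow as if the rest of the system were standing still, with an amplitude independent of $C_D$ and $\gamma$. At the other end, a scaling function of the form $\exp(-Ax^{-|\mu|})$ must have $|\mu|\ge1-\delta$. This confirms the class III behavior seen in Ref. [3] and extends it to the whole range $0<\delta<1$.

We have not shown that $1-\delta$ is the exact tail exponent, nor that $F(x,t)$ converges as $t\to\infty$. The Ramsey constants are extremely small, so the proof gives no useful estimate of crossover times. The method also stops at $\delta<0$ in the driven phase. There the smallest clusters are the fastest, and an upper bound on sizes no longer limits the speed of a chain. Controlling that speed is the main missing step toward a proof of the full non-gelling phase diagram.
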